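\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\renewcommand{\H}{{\mathcal H}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vac}{{\rm vac}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\nopagebreak\smallskip\nopagebreak}

\begin{document}

\title{A direct proof of the adiabatic theorem\\ for nonequilibrium steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-level system, weakly coupled to several free Fermi gases at different temperatures, is driven over a long time $\tau$. Abou Salem's adiabatic theorem states that its state stays within $O(\tau^{-1})$ of the instantaneous nonequilibrium steady state (NESS). A self-contained proof is given, which consists of one Lyapunov inequality and one application of Duhamel's formula. It uses no resonance perturbation theory, no modular theory and no adiabatic generator, and the interaction need only be Lipschitz in time.
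\end{abstract}

\section{Introduction}

A finite quantum system that is weakly and effectively coupled to thermal reservoirs relaxes to a steady state. For the spin-fermion model with unequal temperatures this was proven by Jak\v{s}i\'c and Pillet [JP2]. They identified the NESS with a zero resonance of a non-selfadjoint operator, the C-Liouvillean, and located it by the complex translation method of [JP1]. If the coupling is changed over a long time $\tau$, one expects the state to follow the steady state of the frozen system. In equilibrium this is the isothermal theorem of [A-SF]. Far from equilibrium, with error $O(\tau^{-1})$, it is the main result of [A-S] (Theorem 5.1 there), and it is the result we reprove.

The proof in [A-S] has three layers. The C-Liouvillean is constructed by Tomita--Takesaki theory. Its resonances are computed by degenerate perturbation theory for Riesz projections. Finally, an abstract adiabatic theorem for contraction semigroups (Theorem 2.2 there) compares the true evolution with an adiabatic one. Abstract theorems of this kind have since been developed further [Jo, AFGG, Sch], and recent work on the model still follows the spectral analysis of [JP2]; see [BBJPP]. We know of no proof that avoids these layers. Moreover, the translated semigroup is not contractive, so the last step does not apply as it stands; see Remark (3) in section 5.

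Two observations replace this machinery. First, a relaxing system remembers only a bounded stretch of its past, and over such a stretch the interaction changes by $O(\tau^{-1})$. Duhamel's formula turns this into a proof that needs only estimates for the {\it frozen} dynamics. Second, modulo the identity the spin has three observables, and they have three {\it distinct} Bohr frequencies. The degeneracy therefore disappears, and after one linear substitution relaxation follows from a differential inequality.

We keep the glued representation, the complex translation and the generator of [ArWy, JP1, JP2], and the relaxation statement (Corollary 4.3) is a result of [JP2]. Comparison with a frozen generator is the classical freezing method [De, Gi]. The substitution is the first step in the usual decoupling of slow and fast variables [Ch], and exhibiting decay in a corrected norm is the idea of hypocoercivity [Vi, DMS]. Our contribution is to combine these devices into a short proof.

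The paper is arranged as follows. Section 2 derives adiabatic following from relaxation (Theorem 2.1). Section 3 describes the model, and section 4 proves that it relaxes (Theorem 4.2). The main result, Theorem 5.1, follows in section 5, where we also compare our hypotheses and formulation with those of [A-S]. The Appendix, which is not used in the proof, records the standard argument for the abstract theorem of [A-S].

\section{An adiabatic theorem for relaxing evolutions}

Let $G(s)=G_0+Y(s)$, $s\in[0,1]$, be operators on a Hilbert space $\H$. We assume the following.

\begin{itemize}
\item[(A1)] $G_0$ generates a strongly continuous semigroup, $Y(s)$ is bounded, and $\|Y(s)-Y(s')\|\le\ell|s-s'|$.
\item[(A2)] There is a unit vector $\Omega$ with $G_0\Omega=G_0^*\Omega=Y(s)\Omega=0$. We put $Q:=1-|\Omega\ra\la\Omega|$.
\item[(A3)] There are $M,\gamma>0$ such that $\|Qe^{tG(s)}\|\le Me^{-\gamma t}$ for all $t\ge0$ and $s\in[0,1]$.
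\end{itemize}

For $0\le t\le\tau$, the driven evolution in the Heisenberg picture is the Dyson series
\begin{equation}\label{dyson}
U_\tau(t):=\sum_{\nu\ge0}\ \int\limits_{0<t_1<\dots<t_\nu<t} e^{t_1G_0}\,Y(\tfrac{t_1}{\tau})\,e^{(t_2-t_1)G_0}\cdots Y(\tfrac{t_\nu}{\tau})\,e^{(t-t_\nu)G_0}\,dt_1\cdots dt_\nu .
\end{equation}
It is strongly continuous, and $\partial_tU_\tau(t)x=U_\tau(t)G(t/\tau)x$ for $x\in\D(G_0)$. Let $b:=1+M\gamma^{-1}\sup_s\|Y(s)\|$.

\head{Theorem 2.1 (Relaxation implies adiabatic following)}

{\it Assume (A1)--(A3).
\begin{itemize}
\item[(i)] As $t\to\infty$, $e^{tG(s)}=P(s)+O(e^{-\gamma t})$ in norm, where $P(s)$ is a projection onto $\CC\Omega$ with $\|P(s)\|\le b$.
\item[(ii)] For $\tau\ge2M\ell/\gamma^2$,
$$\sup_{s\in[0,1]}\|P(0)U_\tau(\tau s)-P(s)\|\le\frac{2bM\ell}{\gamma^2\tau}.$$
\end{itemize}}

\noindent{\it Proof.} (i) By (A2), $(1-Q)G(s)=(1-Q)Y(s)Q$ on $\D(G_0)$. Hence
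$$e^{tG(s)}=Qe^{tG(s)}+(1-Q)\Big(1+\int_0^tY(s)\,Qe^{rG(s)}\,dr\Big).$$
By (A3) this converges at the stated rate. The limit $P(s)$ has range in $\CC\Omega$, fixes $\Omega$, and has norm at most $b$. The semigroup law gives $P(s)e^{tG(s)}=P(s)$.

(ii) Put $R(t):=P(0)U_\tau(t)$, and extend to negative times by $R(t):=P(0)$ and $Y(t/\tau):=Y(0)$. Then $\partial_tR(t)x=R(t)G(t/\tau)x$ for all $t\le\tau$ and $x\in\D(G_0)$. Fix $s$ and let $t=\tau s$. Differentiating $R(r)e^{(t-r)G(s)}x$ in $r$ gives, for $t_0<0$,
$$R(t)-P(0)e^{(t-t_0)G(s)}=\int_{t_0}^tR(r)\big(Y(r/\tau)-Y(s)\big)\,Qe^{(t-r)G(s)}\,dr .$$
The factor $Q$ may be inserted because every $Y$ annihilates $\Omega$. As $t_0\to-\infty$, the second term on the left tends to $P(0)P(s)=P(s)$. With $R_*:=\sup_{r\le\tau}\|R(r)\|<\infty$, we obtain
$$\|R(\tau s)-P(s)\|\le R_*\int_0^\infty\frac{\ell r}{\tau}\,Me^{-\gamma r}\,dr=\frac{R_*M\ell}{\gamma^2\tau}.$$
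For $\tau\ge2M\ell/\gamma^2$ this implies $R_*\le b+R_*/2$. Thus $R_*\le2b$, and (ii) follows. $\Box$

\section{The Model}

The model is that of [A-S]. Scalar products are antilinear in the first argument.

\head{The small system}

Its algebra is $M_2$, the complex $2\times2$ matrices, and its Hamiltonian is $H^\Sigma=\omega_0\sigma_3$ with $\omega_0\ne0$. Its initial state is any density matrix $\rho$. We give $M_2$ the scalar product $\la x,y\ra=\frac12\tr(x^*y)$, and write $\sigma_1^l,\sigma_1^r$ for left and right multiplication by $\sigma_1$.

\head{The reservoirs}

For $j=1,\dots,n$, the algebra $\O_j$ is the CAR algebra over $L^2(\RR^+,du;\B)$, where $\B$ is a Hilbert space with a complex conjugation.\footnote{The weight $m(u)\,du$ used in [A-S] is removed by $f\mapsto\sqrt m\,f$.} It is generated by the fields $\varphi_j(f)=b_j(f)+b_j^*(f)$. The free dynamics replaces $f$ by $e^{itu}f$. The initial state is the gauge invariant quasi-free state with density $(1+e^{\beta_ju})^{-1}$, where $\beta_j>0$.

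Extend $f$ to a function $\tilde f$ on $\RR$ by $\tilde f(-u)=\overline{\tilde f(u)}$, and put
$$f_\beta(u):=(1+e^{-\beta u})^{-1/2}\tilde f(u).$$
Let $\F_j$ be the fermionic Fock space over $L^2(\RR;\B)$, with annihilation operators $c_j$ and number operator $N_j$. In the glued Araki--Wyss representation [ArWy, JP2],
$$\varphi_j(f)=c_j^*(f_{\beta_j})+c_j(f_{\beta_j}).$$
The vacuum expectation is the initial state, as one sees by comparing two-point functions, and $d\Gamma_j(u)$ implements the free dynamics.

\head{The coupled system}

Let $\O=M_2\otimes\O_1\otimes\dots\otimes\O_n$, with the product state $\omega$ and the free dynamics $\alpha_0^t$. The interaction at rescaled time $s\in[0,1]$ is $gV(s)$, where $g\in\RR$ and
$$V(s)=\sigma_1\otimes\sum_{j=1}^n\varphi_j(f_j(s)).$$
Write $\V_s(a):=i[V(s),a]$. The driven dynamics $\alpha_g^t$, $0\le t\le\tau$, is given by the norm convergent series
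\begin{equation}\label{dyson2}
\alpha_g^t(a)=\sum_{\nu\ge0}g^\nu\int\limits_{0<t_1<\dots<t_\nu<t}\alpha_0^{t_1}\,\V_{t_1/\tau}\,\alpha_0^{t_2-t_1}\cdots\V_{t_\nu/\tau}\,\alpha_0^{t-t_\nu}(a)\,dt_1\cdots dt_\nu .
\end{equation}
The frozen dynamics $\alpha_{g,s}^t$, $t\ge0$, is given by the same series with $\V_s$ in every place.

The algebra $\O$ acts on $\H:=M_2\otimes\F_1\otimes\dots\otimes\F_n$, with $M_2$ acting by left multiplication. Let $\vac$ be the product of the vacua, and put
$$\Omega:=1\otimes\vac,\quad \chi:=2\rho\otimes\vac,\quad N:=\sum_jN_j,\quad L_0:=[H^\Sigma,\cdot\,]+\sum_jd\Gamma_j(u).$$
Then $\omega(a)=\la\chi,a\Omega\ra$ and $\alpha_0^t(a)\Omega=e^{itL_0}a\Omega$.

Let $H^2(\delta)$ be the Hardy space of analytic $\B$-valued functions $h$ on $|\Im z|<\delta$, with $\|h\|^2=\sup_{|\theta|<\delta}\int\|h(u+i\theta)\|^2du$. Put $J(u,s):=\sum_j\|\tilde f_j(u,s)\|_\B^2$. We make two assumptions.

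\begin{itemize}
\item[(B1)] {\it Fermi Golden Rule.} $J(2\omega_0,s)>0$ for every $s\in[0,1]$.
\item[(B2)] {\it Regularity.} For some $\delta>0$, the maps $s\mapsto h_j(s):=e^{-\beta_ju/2}\tilde f_j(s)$ are Lipschitz from $[0,1]$ to $H^2(\delta)$.
\end{itemize}
By (B2), $J$ is continuous. Hence $\gamma_0:=\min_sJ(2\omega_0,s)>0$.

\section{The C-Liouvillean and NESS}

Fix $\mu$ with $0<\mu<k:=\min\{\delta,\pi/\beta_1,\dots,\pi/\beta_n\}$. Let $T:=e^{i\mu\partial_u}$, a positive selfadjoint operator on $L^2(\RR;\B)$. By the Paley--Wiener theorem, if $\mu'>\mu$, then $T^{\pm1}$ maps $H^2(\mu')$ boundedly to $L^2$, and $T^{\pm1}F=F(\cdot\pm i\mu)$. Put
$$\Theta:=1\otimes\Gamma(T)\otimes\dots\otimes\Gamma(T),\qquad G_0:=iL_0-\mu N.$$
For $F\in\D(T)\cap\D(T^{-1})$ and $t\ge0$, the operators $c_j^*(F)$, $c_j(F)$ and $e^{itL_0}$ preserve $\D(\Theta)$, and on this domain
\begin{equation}\label{rules}
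\Theta c_j^*(F)=c_j^*(TF)\Theta,\qquad\Theta c_j(F)=c_j(T^{-1}F)\Theta,\qquad\Theta e^{itL_0}=e^{tG_0}\Theta.
\end{equation}
Indeed, these identities are immediate on wedge products of vectors in $\D(T)$, which span a core. They extend because $\Theta$ is closed and the other factors are bounded. We work with the observables
$$\O_\mu:=\{a\in\O:\ a\Omega\in\D(\Theta)\},\qquad\widehat a:=\Theta a\Omega .$$
By (\ref{rules}), $\O_\mu$ contains the algebra generated by $M_2$ and the fields $\varphi_j(f)$ for which $\tilde f$ is $e^{-u^2}$ times a polynomial. These $f$ are dense, so $\O_\mu$ is norm dense in $\O$.

Let $F_j:=(f_j(s))_{\beta_j}$ and $F_j':=e^{-\beta_ju}F_j$. With $w_j(u):=(1+e^{\beta_ju})^{-1/2}$, we have $F_j'(u)=w_j(u)h_j(u)$ and $F_j(u)=w_j(u)\overline{h_j(-u)}$. The function $w_j$ is bounded and analytic on $|\Im z|<\mu'$ for every $\mu'<k$. By (B2), the vectors $T^{\pm1}F_j$ and $T^{\pm1}F_j'$ are therefore defined, and are Lipschitz in $s$. Consequently
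\begin{equation}\label{W}
W(s):=i\sum_j\Big\{\sigma_1^l\otimes\big[c_j^*(TF_j)+c_j(T^{-1}F_j)\big]-\sigma_1^r\otimes\big[c_j^*(TF_j)-c_j(T^{-1}F_j')\big](-1)^{N_j}\Big\}
\end{equation}
is bounded and Lipschitz in $s$, and $W(s)\Omega=0$. Thus $G(s):=G_0+gW(s)$ satisfies (A1) and (A2). Up to a factor $i$, it is the translated C-Liouvillean.

\head{Lemma 4.1}

{\it Assume (B2). The maps $\alpha_g^t$ and $\alpha_{g,s}^t$ preserve $\O_\mu$, and for $a\in\O_\mu$,
$$\widehat{\alpha_g^t(a)}=U_\tau(t)\,\widehat a,\qquad\widehat{\alpha_{g,s}^t(a)}=e^{tG(s)}\,\widehat a .$$}

\noindent{\it Proof.} For any $f\in L^2(\RR^+;\B)$, the substitution $u\to-u$ gives $\la f_{\beta_j},F_j\ra=\la F_j',f_{\beta_j}\ra$. This says that $c_j^*(F_j)-c_j(F_j')$ anticommutes with every $\varphi_j(f)$. So does $(-1)^{N_j}$. Hence
$$V^r:=\sum_j\sigma_1^r\otimes\big[c_j^*(F_j)-c_j(F_j')\big](-1)^{N_j}$$
commutes with $\O$. Since $V^r\Omega=V(s)\Omega$, we get $[V(s),a]\Omega=(V(s)-V^r)a\Omega$. By (\ref{rules}), $\V_s$ and $\alpha_0^t$ therefore preserve $\O_\mu$, with
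$$\widehat{\V_s(a)}=W(s)\,\widehat a,\qquad\widehat{\alpha_0^t(a)}=e^{tG_0}\,\widehat a\quad(t\ge0).$$
The map $a\mapsto\widehat a$ is closed, so it passes through the integrals and the sum in (\ref{dyson2}). The result is (\ref{dyson}) with $Y=gW$. The frozen case is the same. $\Box$

\bigskip
It remains to verify (A3).

\head{Theorem 4.2}

{\it Assume (B1) and (B2). There are $g_1,C>0$ such that, for $0<|g|<g_1$, $s\in[0,1]$ and $t\ge0$,
$$\|Qe^{tG(s)}\|\le C|g|^{-1/2}e^{-\gamma_0g^2t}.$$}

\noindent{\it Proof.} Fix $s$. All constants below are independent of $s$ and of small $g$. Write ${\rm Ran}\,Q=\H_0\oplus\H_1$, where $\H_0$ consists of the traceless matrices (tensored with $\vac$) and $\H_1$ is the subspace $N\ge1$. Accordingly, $G_0$ splits as $A_0\oplus A_1$, and $QWQ$ has blocks $W_{01},W_{10},W_{11}$. The block $W_{00}$ vanishes, because $W$ changes $N$ by one.

We have $\Re\la q,A_1q\ra\le-\mu\|q\|^2$ on $\D(A_1)$. The operator $A_0=i[H^\Sigma,\cdot\,]$ has the orthonormal eigenbasis
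$$e_0=\sigma_3,\quad e_\pm=(\sigma_1\pm i\sigma_2)/\sqrt2,\qquad\text{with eigenvalues}\quad\lambda_0=0,\quad\lambda_\pm=\pm2i\omega_0 .$$
Define $K:\H_0\to\D(A_1)$ and a $3\times3$ matrix $\Lambda$ by
$$Ke_m:=(\lambda_m-A_1)^{-1}W_{10}e_m=\int_0^\infty e^{-\lambda_mt}e^{tA_1}W_{10}e_m\,dt,\qquad\Lambda:=W_{01}K .$$
Both are bounded uniformly in $s$, and $A_1K+W_{10}=KA_0$.

\medskip
\noindent{\it Step 1: the Golden Rule.} Let $S:=[\sigma_1,\cdot\,]$, a selfadjoint operator on $\H_0$. If $x$ is traceless, the traceless parts of $\sigma_1x$ and $x\sigma_1$ are $\frac12Sx$ and $-\frac12Sx$. So, for such $x$ and a one-particle vector $\Psi\in\F_j$, formula (\ref{W}) gives
$$W_{10}x=i\sum_jSx\otimes TF_j,\qquad W_{01}(x\otimes\Psi)=\tfrac i2\,\la T^{-1}(F_j+F_j'),\Psi\ra\,Sx .$$
Since $e^{tA_1}(x\otimes TF_j)=e^{tA_0}x\otimes Te^{itu}F_j$, it follows that
$$W_{01}e^{tA_1}W_{10}=-\kappa(t)\,Se^{tA_0}S,\qquad\kappa(t):=\tfrac12\sum_j\la F_j+F_j',e^{itu}F_j\ra=\tfrac12\int_\RR e^{itu}J(u,s)\,du .$$
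The function $\kappa$ is real and even, because $J$ is. It is $O(e^{-\mu|t|})$, as one sees by inserting $T^{-1}T$ in the scalar product. Now $Se_\pm=\mp\sqrt2\,e_0$ and $Se_0=\sqrt2\,(e_--e_+)$, so $S$ always changes the frequency by $\pm2\omega_0$. By Fourier inversion,
\begin{equation}\label{FGR}
\Re\la e_m,\Lambda e_m\ra=-\|Se_m\|^2\int_0^\infty\kappa(t)\cos(2\omega_0t)\,dt=-\frac\pi2\,\|Se_m\|^2J(2\omega_0,s)\le-\pi\gamma_0 .
\end{equation}
The $\lambda_m$ are distinct, so the matrix $A_0+g^2\Lambda$ has eigenvectors $e_m+O(g^2)$ and eigenvalues $\lambda_m+g^2\la e_m,\Lambda e_m\ra+O(g^4)$. Let $|\cdot|$ be the Euclidean norm on $\H_0$ in which these eigenvectors are orthonormal. For small $g$ it is within a factor $2$ of $\|\cdot\|$, and by (\ref{FGR}) the eigenvalues have real part at most $-3\gamma_0g^2$.

\medskip
\noindent{\it Step 2: the Lyapunov function.} Let $x\in\D(G_0)$, and write $Qe^{tG(s)}x=p(t)+q(t)\in\H_0\oplus\H_1$. Since $G(s)\Omega=0$,
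$$\dot p=A_0p+gW_{01}q,\qquad\dot q=A_1q+gW_{10}p+gW_{11}q .$$
Substitute $q=g(Kp+y)$. Using $A_1K+W_{10}=KA_0$, we find
$$\dot p=(A_0+g^2\Lambda)p+g^2W_{01}y,\qquad\dot y=A_1y+g\,(W_{11}-gKW_{01})(Kp+y).$$
Put $\E:=|p|^2+|g|\,\|y\|^2$. For small $g$,
\begin{align*}
\tfrac12\dot\E&\le-3\gamma_0g^2|p|^2-\mu|g|\,\|y\|^2+Cg^2\big(|p|+\|y\|\big)\|y\|\\
&\le-2\gamma_0g^2|p|^2-(\mu-C'|g|)\,|g|\,\|y\|^2\ \le\ -\gamma_0g^2\E .
\end{align*}
Thus $\E(t)\le e^{-2\gamma_0g^2t}\E(0)$. Finally, $C^{-1}\|p+q\|^2\le\E\le C|g|^{-1}\|p+q\|^2$, and $\D(G_0)$ is dense. $\Box$

\head{Corollary 4.3 (NESS)}

{\it Assume (B1), (B2) and $0<|g|<g_1$. For each $s$ there is a state $\omega_{g,s}$ on $\O$, independent of $\rho$, such that $\omega(\alpha_{g,s}^t(a))\to\omega_{g,s}(a)$ as $t\to\infty$, for all $a\in\O$. For $a\in\O_\mu$ the convergence is exponentially fast, and
\begin{equation}\label{ness}
\omega_{g,s}(a)=\la\Omega,P(s)\,\widehat a\ra .
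\end{equation}}

\noindent{\it Proof.} Let $a\in\O_\mu$. Since $\Theta\chi=\chi$, Lemma 4.1 gives $\omega(\alpha_{g,s}^t(a))=\la\chi,e^{tG(s)}\widehat a\ra$. By Theorems 4.2 and 2.1(i), this tends exponentially fast to $\la\chi,P(s)\widehat a\ra$. That limit equals (\ref{ness}), because $P(s)$ has range $\CC\Omega$ and $\la\chi,\Omega\ra=1$. States have norm one and $\O_\mu$ is dense, so the limit exists on all of $\O$ and is a state. $\Box$

\section{Quasi-static evolution of NESS}

We call $\omega_{g,s}$ the {\it instantaneous} NESS. If the system starts in $\omega_{g,0}$, its true state at time $\tau s$ is $\omega_{g,0}\circ\alpha_g^{\tau s}$.

\head{Theorem 5.1 (Adiabatic theorem for NESS)}

{\it Assume (B1) and (B2). There is $g_1>0$ with the following property. For $0<|g|<g_1$ there is $C_g<\infty$ such that, for all $a\in\O_\mu$ and $\tau\ge C_g$,
$$\sup_{s\in[0,1]}\big|\,\omega_{g,0}(\alpha_g^{\tau s}(a))-\omega_{g,s}(a)\big|\le\frac{C_g}{\tau}\,\|\widehat a\| .$$}

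\noindent{\it Proof.} By Lemma 4.1 and (\ref{ness}), the difference equals
$$\big\la\Omega,\big(P(0)U_\tau(\tau s)-P(s)\big)\widehat a\big\ra .$$
Theorem 4.2 gives (A3), so Theorem 2.1(ii) applies. $\Box$

\bigskip
\noindent{\it Remarks.}

\begin{itemize}
\item[(1)] {\it This contains the statement of [A-S].} There the reference vector is $\Omega_\rho=Z\Omega$, where $\rho>0$ and $Z$ is right multiplication by $(2\rho)^{1/2}$. The NESS is written as $\la\Omega_g(s),D^{-1}a\Omega_\rho\ra$, with
$$\Omega_g(s)=DU(-\theta)P_g^0(s,\theta)\Omega_\rho,\qquad D=e^{-k\sum_jd\Gamma_j(\sqrt{1-\partial_u^2})}.$$
Here $U(\theta)$ is the translation, and $P^0_g$ is the Riesz projection at $0$ of the translated adjoint C-Liouvillean $L_g^*(s,\theta)$. Take $\theta=-i\mu$, so that $U(-\theta)=\Theta$. The test observables of [A-S] satisfy $a\Omega_\rho\in\D(D^{-1})\subset\D(\Theta)$, so they lie in $\O_\mu$.

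The C-Liouvillean is defined as the generator of $a\Omega_\rho\mapsto\alpha_{g,s}^t(a)\Omega_\rho$. By Lemma 4.1, $-iL_g^*(s,\theta)=(ZG(s)Z^{-1})^*$. By Theorem 2.1(i), $P(s)$ is the Riesz projection of $G(s)$ at $0$. Hence $P_g^0=(ZP(s)Z^{-1})^*$, and
$$\la\Omega_g(s),D^{-1}a\Omega_\rho\ra=\la\Omega_\rho,ZP(s)\widehat a\ra=\omega_{g,s}(a).$$
So the quantity bounded in Theorem 5.1 is the one in [A-S].

\item[(2)] {\it The hypotheses.} Our (B2) follows from assumption (B3) of [A-S], which asks for two derivatives in $s$. Assumption (B4) of [A-S] is not needed.

The Golden Rule condition is stated in [A-S] for almost all times, but it is used there at every time, to obtain a uniform gap. It must be read as we have stated it. To see this, take form factors $sf_j$, where the $f_j$ are fixed and satisfy (B1) and (B2), and take $\rho$ diagonal. The formula of Remark (1) then gives $\omega$ itself at $s=0$. At $s=1/\tau$ the true expectation of $\sigma_3$ is $\tr(\rho\sigma_3)+O(\tau^{-1})$, while $\omega_{g,s}(\sigma_3)$ does not depend on $\rho$. The estimate therefore cannot hold for two different values of $\tr(\rho\sigma_3)$.

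\item[(3)] {\it Contractivity.} Lemma A.1(i) of [A-S] asserts that $-iL_g^*(s,\theta)$ generates a contraction semigroup. For $\rho=\frac12$ and $\theta=-i\mu$, this semigroup is $e^{tG(s)^*}$. A contraction on a Hilbert space has the same fixed vectors as its adjoint, so for $g\neq0$ the assertion would force $W^*\Omega=0$. However, for a one-particle vector $\Psi\in\F_j$,
$$\la\Omega,W(\sigma_1\otimes\Psi)\ra=i\la T^{-1}(F_j-F_j'),\Psi\ra ,$$
and $F_j\ne F_j'$ unless $f_j(s)=0$. Our proof does not need contractivity. The bound $R_*\le2b$ in the proof of Theorem 2.1 takes its place.
\end{itemize}

\section{Appendix}

\noindent{\bf The abstract theorem of [A-S]}

\smallskip
Theorem 2.2 of [A-S] is not used above. For completeness we record its proof in short form. This is the commutator argument of [Ka, ASY, A-S], and we claim no novelty for it.

Let $-A(s)$ generate contraction semigroups with a common domain $\D$. Let $\lambda(s)$ be an isolated simple eigenvalue of $A(s)$, with projection $\Pi(s)$. Suppose that $(1+A)^{-1}$ and $\lambda$ have one bounded derivative, and that $\Pi$ has two. Put $B:=[\dot\Pi,\Pi]$. As in [A-S], we are given the propagators $U$ of $-\tau A$ and $U_a$ of $-\tau A+B$. They preserve $\D$, and satisfy $\|U\|\le1$ and $\|U_a\|\le\exp\int_0^1\|B\|$. The theorem states that
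$$\Pi(s)U_a(s,0)=U_a(s,0)\Pi(0),\qquad\|U(s,0)-U_a(s,0)\|\le C/(1+\tau).$$
The first claim holds because $[B,\Pi]=\dot\Pi$, which makes $U_a(s,r)\Pi(r)U_a(r,0)$ constant in $r$. For the second, the reduced resolvent
$$R:=(A-\lambda+\Pi)^{-1}(1-\Pi)=(1+A)^{-1}\big(1+(\Pi-\lambda-1)(1+A)^{-1}\big)^{-1}(1-\Pi)$$
has a bounded derivative, and $X:=R\dot\Pi\Pi+\Pi\dot\Pi R$ satisfies $[A,X]=B$. Hence, on $\D$,
$$\partial_r\big[U(s,r)(1-\tau^{-1}X(r))U_a(r,0)\big]=-\tau^{-1}U(s,r)(\dot X+XB)U_a(r,0).$$
Integration over $[0,s]$ gives the bound for $\tau\ge1$. For $\tau<1$ it follows from the bounds on $U$ and $U_a$. $\Box$

\begin{thebibliography}{BBJPP}

\bibitem[A-S]{AS} W. K. Abou Salem, On the quasi-static evolution of nonequilibrium steady states, {\it Ann. Henri Poincar\'e} {\bf 8} (2007), 569--596. Numbering refers to arXiv:math-ph/0601046.

\bibitem[A-SF]{ASF} W. K. Abou Salem and J. Fr\"ohlich, Adiabatic theorems and reversible isothermal processes, {\it Lett. Math. Phys.} {\bf 72} (2005), 153--163.

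\bibitem[AFGG]{AFGG} J. E. Avron, M. Fraas, G. M. Graf and P. Grech, Adiabatic theorems for generators of contracting evolutions, {\it Commun. Math. Phys.} {\bf 314} (2012), 163--191.

\bibitem[ArWy]{ArWy} H. Araki and W. Wyss, Representations of canonical anticommutation relations, {\it Helv. Phys. Acta} {\bf 37} (1964), 136--159.

\bibitem[ASY]{ASY} J. E. Avron, R. Seiler and L. G. Yaffe, Adiabatic theorems and applications to the quantum Hall effect, {\it Commun. Math. Phys.} {\bf 110} (1987), 33--49.

\bibitem[BBJPP]{BBJPP} T. Benoist, L. Bruneau, V. Jak\v{s}i\'c, A. Panati and C.-A. Pillet, Entropic fluctuation theorems for the spin-fermion model, arXiv:2411.14841.

\bibitem[Ch]{Ch} K. W. Chang, Singular perturbations of a general boundary value problem, {\it SIAM J. Math. Anal.} {\bf 3} (1972), 520--526.

\bibitem[De]{De} C. A. Desoer, Slowly varying system $\dot x=A(t)x$, {\it IEEE Trans. Automat. Control} {\bf 14} (1969), 780--781.

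\bibitem[DMS]{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, {\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 3807--3828.

\bibitem[Gi]{Gi} M. I. Gil', Stability of linear evolution equations in lattice normed spaces, {\it Z. Anal. Anwend.} {\bf 15} (1996), 949--959.

\bibitem[Jo]{Jo} A. Joye, General adiabatic evolution with a gap condition, {\it Commun. Math. Phys.} {\bf 275} (2007), 139--162.

\bibitem[JP1]{JP1} V. Jak\v{s}i\'c and C.-A. Pillet, On a model for quantum friction II. Fermi's golden rule and dynamics at positive temperature, {\it Commun. Math. Phys.} {\bf 176} (1996), 619--644.

\bibitem[JP2]{JP2} V. Jak\v{s}i\'c and C.-A. Pillet, Non-equilibrium steady states of finite quantum systems coupled to thermal reservoirs, {\it Commun. Math. Phys.} {\bf 226} (2002), 131--162.

\bibitem[Ka]{Ka} T. Kato, On the adiabatic theorem of quantum mechanics, {\it J. Phys. Soc. Japan} {\bf 5} (1950), 435--439.

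\bibitem[Sch]{Sch} J. Schmid, Adiabatic theorems for general linear operators with time-independent domains, arXiv:1804.11213.

\bibitem[Vi]{Vi} C. Villani, Hypocoercivity, {\it Mem. Amer. Math. Soc.} {\bf 202} (2009), no.~950.

\end{thebibliography}

\end{document}
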